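\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II, III}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Per}{\mathrm{Per}}
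\newcommand{\hPer}{\widehat{\mathrm{Per}}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\SR}{\mathrm{SR}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Superpotentials and non-toric blowups]{Mirror superpotentials and non-toric blowups\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit Landau-Ginzburg mirror for non-toric blowups of (possibly non-Fano) toric manifolds of any dimension, assuming that the cohomology of the centers is toric in a precise sense. We prove that its twisted de Rham cohomology is isomorphic to the big quantum $D$-module of the blowup. This yields a canonical isomorphism between the Jacobian ring and quantum cohomology, without any use of semi-simplicity, and it locates the critical points contributed by each center. The result applies to toric models of cluster varieties, and to the plane blown up at any number of points.
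\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A blowup enlarges quantum cohomology by direct factors that come from the center. Bayer \cite{Bay04} proved this for points, and Iritani \cite{Iri23} in general. In mirror symmetry a special role is played by \emph{non-toric} blowups, whose centers are hypersurfaces in the boundary divisors of a toric manifold. They provide the toric models of log Calabi-Yau surfaces \cite{GHK15a} and of cluster varieties \cite{GHK15b}. Their mirrors have been built from Lagrangian torus fibrations \cite{AAK16} and from scattering diagrams \cite{AG22}. Hong and Kim \cite{HK23} established closed-string mirror symmetry for non-toric blowups of toric surfaces, and Kim \cite{Kim24} extended it to the remaining log Calabi-Yau surfaces. Both works show that the Jacobian ring and the quantum cohomology are semi-simple of the same rank. Such an argument needs generic parameters, does not single out an isomorphism, and does not see the quantum connection.

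In this paper, we prove a mirror theorem for non-toric blowups in every dimension, at the level of big quantum $D$-modules. Let $X_\Sigma$ be a smooth projective toric variety with toric divisors $D_1,\dots,D_m$. Let $X$ be its blowup along centers $Z_j\subset D_{i(j)}$, where $Z_j$ is cut out by a section of a nef line bundle $L_j$ on $X_\Sigma$. The mirror is given by
\begin{equation}\label{eq:mirror}
\prod_{i=1}^m y_i^{D_i\cdot d}=q^d\prod_j\,(y_{i(j)}+s_j)^{L_j\cdot d}\quad\bigl(d\in H_2(X_\Sigma,\Z)\bigr),\qquad W_0=y_1+\cdots+y_m .
\end{equation}
Here $s_j$ is the Novikov variable of a fiber of the $j$-th exceptional divisor. Without centers, \eqref{eq:mirror} is the mirror of $X_\Sigma$ found by Givental and Hori-Vafa \cite{Giv98,HV00}. A blowup feeds the function $y_{i(j)}$ back into the K\"ahler parameters. The scattering diagram of $X$ usually has infinitely many walls, but no wall has to be computed in order to write \eqref{eq:mirror} down.

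We close up the locus \eqref{eq:mirror} and complete it along $q=0$. The completion discards the non-geometric critical points which appear when $X$ is not Fano. The result is an algebra $\cO$ over a ring $R$ of power series in $q$ and in auxiliary variables $t$, and we write $\fm=(q,t)$. The $s_j$ are not formal. We only ask that they be nonzero, and distinct for centers in the same divisor. A function $W\in\cO$ has a Jacobian ring $\Jac(W)$ and a twisted de Rham module $\cB(W)$.

We assume that the centers are \emph{admissible} (Definition \ref{def:adm}). Roughly, their cohomology must be read off from the toric strata that they meet. Every non-toric blowup of a toric surface is admissible. So are the blowup models of cluster $\mathcal A$-varieties with arbitrary exchange matrix, once the fan is refined. We call the centers in these two examples \emph{of cluster type}.

Our main result is as follows.

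\begin{thmI}[Theorem \ref{thm:main}]
Let $X$ be an admissible non-toric blowup of a smooth projective toric variety, and let $W\in\cO$ be any function with $W\equiv W_0$ modulo $\fm$. Then there are a bulk parameter $\tau\in H^*(X)\otimes\fm$ and an isomorphism
\[
\Phi:\cB(W)\xrightarrow{\ \sim\ }H^*(X)\otimes R[[z]]
\]
which carries the Gauss-Manin connection to the big quantum connection at $\tau$. It induces an isomorphism of rings
\[
\Jac(W)\cong QH^*_\tau(X)
\]
which sends $W$ to the Euler vector field. Every $\tau\in H^*(X)\otimes\fm$ arises from some $W$.
\end{thmI}

No positivity is assumed on $c_1(X)$, and $\tau$ and $\Phi$ are given by explicit series. Since all bulk parameters occur, the mirror determines every genus-zero Gromov-Witten invariant of $X$.

The contribution of each center can be isolated. For a set $I$ of centers, write $Z_I$ for their intersection, with $Z_\emptyset=X_\Sigma$.

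\begin{thmII}[Theorems \ref{thm:location} and \ref{thm:morse}]
Let $X$ and $W$ be as in Theorem I.
\begin{enumerate}
\item The ring $\Jac(W)$ has one direct factor of rank $\dim H^*(Z_I)$ for each nonempty $Z_I$. Modulo $\fm$, this factor is supported at the point where $y_{i(j)}=-s_j$ for $j\in I$ and all other $y_i$ vanish.
\item If the centers are of cluster type and $W$ is a versal deformation of $W_0$, then $\Jac(W)$ is generically semi-simple.
\end{enumerate}
\end{thmII}

Gromov-Witten invariants do not change under deformation, so Theorem I also reaches surfaces that carry no anticanonical divisor. For every $r$, the plane blown up at $r$ general points is mirror to the function $y_1+y_2+y_3$ on
\[
y_1y_2y_3=q\,(y_1+s_1)\cdots(y_1+s_r);
\]
see Corollary \ref{cor:plane}.

Let us compare with earlier work. For toric manifolds, the Jacobian ring was identified with quantum cohomology in \cite{FOOO16,GW19}, and the $D$-module statement is proved in \cite{Iri17,CCIT20}. We take the outline of our proof from the last two papers: construct a period map into Givental's symplectic space, then count ranks at the large radius limit. The enumerative input is the classical mirror theorem for toric complete intersections, which has also been applied to blowups in \cite{CLS22}. The equations \eqref{eq:mirror} are suggested by eliminating variables in the Hori-Vafa mirror of such a complete intersection, as in \cite{CKP19}. For complete intersections with nef anticanonical class, the ambient quantum $D$-module has been described as an image of a hypergeometric system, or by intersection cohomology \cite{Iri11,MM17,RS17}. To our knowledge, an isomorphism with the de Rham cohomology of a mirror was not available for non-Fano non-toric blowups in dimension three or more.

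The difficulty lies on the divisors $y_{i(j)}+s_j=0$. They are invisible in the torus chart, yet they carry the critical points created by the blowup modulo $\fm$. Vector fields tangent to them give a Jacobian ring which is too large. Lemma \ref{lem:extra} constructs the transverse vector fields that cut it down to the right size. We must then show that the periods satisfy the relations these fields impose, although integration by parts introduces poles. We do this after pushing the periods forward to a toric ambient space, where simple poles are harmless. This device is related to quantum Serre duality in the form of \cite{IMM16}.

\begin{remark}
Theorem I has the following limits. It does not cover centers with non-toric cohomology, such as curves of positive genus. It is formal in $q$, which corresponds to exceptional divisors that are small relative to the toric curves. We do not discuss the residue pairing. Finally, our mirror reproduces the local disk potentials of \cite{HK23} (see \ref{subsec:wall}), and arbitrary higher order corrections to $W_0$ are allowed, but we do not prove that the Floer-theoretic mirror is globally isomorphic to ours.
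\end{remark}

The paper is organized as follows. Section \ref{sec:mirror} constructs the mirror and studies its vector fields. Section \ref{sec:crit} locates the critical points modulo $\fm$ and bounds their multiplicities. Section \ref{sec:main} introduces the periods and proves the main theorems, and Section \ref{sec:examples} contains examples. The input from Gromov-Witten theory is collected in Appendix \ref{app}.

\subsection*{Notations}
Cohomology has coefficients in $\C$ unless indicated otherwise. The fan $\Sigma$ has dimension $n\ge2$ and primitive generators $\nu_1,\dots,\nu_m$. A cone $\sigma$ is identified with its set of indices, $V(\sigma)$ is the corresponding orbit closure, and $y_\sigma=\prod_{i\in\sigma}y_i$. We write $\SR$ for the Stanley-Reisner ring of $\Sigma$, and $\NE$ for the monoid of lattice points in the Mori cone of $X_\Sigma$. Classes on $X_\Sigma$ and their pull-backs have the same names. We put
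\[
J_i=\{j: i(j)=i\},\qquad u_j=y_{i(j)}+s_j,\qquad U_i=\prod_{j\in J_i}u_j,\qquad U=\prod_iU_i,
\]
and abbreviate $y^{D\cdot d}=\prod_iy_i^{D_i\cdot d}$ and $u^{L\cdot d}=\prod_ju_j^{L_j\cdot d}$.

\section{The mirror of a non-toric blowup}\label{sec:mirror}

We first specify the blowups under consideration. We then turn \eqref{eq:mirror} into a flat formal family and describe the vector fields on it.

\subsection{Geometric setup}
If $\sigma$ is a maximal cone, the $D_i$ with $i\notin\sigma$ form a basis of $H^2(X_\Sigma,\Z)$, in which nef classes have nonnegative coordinates. Hence for $d\in H_2(X_\Sigma,\Z)$,
\begin{equation}\label{eq:toricfact}
\text{if $\{i: D_i\cdot d<0\}$ is contained in a cone, then } d\in\NE .
\end{equation}

Let $J$ be a finite set. For $j\in J$, fix an index $i(j)$, a nef line bundle $L_j$ on $X_\Sigma$, and a section $f_j$ of $L_j$ such that $Z_j=D_{i(j)}\cap\{f_j=0\}$ is nonempty. A subset $I\subset J$ is \emph{compatible} if the indices $i(j)$, $j\in I$, are distinct and form a cone $\sigma_I$.

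\begin{definition}\label{def:adm}
The centers $Z_j$ are \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Centers with the same $i(j)$ are disjoint. For compatible $I$, the sections $f_j$, $j\in I$, cut out $Z_I$ transversally in $V(\sigma_I)$.
\item[(A2)] For compatible $I$, the restriction $H^*(V(\sigma_I))\to H^*(Z_I)$ is surjective. Its kernel is generated, as an ideal, by the classes of those orbit closures in $V(\sigma_I)$ which are disjoint from $Z_j$ for at least one $j\in I$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:cluster}
Suppose that centers with the same $i(j)$ are disjoint. We say that they are of \emph{cluster type} if two further conditions hold.
\begin{itemize}
\item Each $Z_j$ is the fiber over a point of $\C^*$ of a toric morphism $D_{i(j)}\to\PP^1$, given by a primitive character $\chi_j$.
\item If $i(j)\ne i(j')$, then one of $Z_j,Z_{j'}$ is disjoint from $D_{i(j)}\cap D_{i(j')}$.
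\end{itemize}
Such centers are admissible. For $|I|\geq2$ we have $Z_I=\emptyset$, and the kernel in (A2) contains the class of $V(\sigma_I)$ itself. The variety $Z_j$ is toric, and its fan is the part of the fan of $D_{i(j)}$ lying in $\chi_j^\perp$. The Stanley-Reisner presentation shows that $H^*(Z_j)$ is the quotient of $H^*(D_{i(j)})$ by the toric divisors over $0,\infty\in\PP^1$.

If $n=2$, any distinct points in the smooth locus of the toric boundary are of cluster type. To find $L_j$, write $-\nu_{i(j)}=a\nu_k+b\nu_l$ with $\{k,l\}$ a cone and $a,b\in\N$. This relation defines a nef class of degree one on $D_{i(j)}$, and its sections restrict onto all sections over $D_{i(j)}$.

For a cluster $\mathcal A$-variety, the centers in \cite{GHK15b} are binomial hypersurfaces in distinct divisors. Refine $\Sigma$ so that each $\chi_j$ defines a morphism $X_\Sigma\to\PP^1$ and no two of these divisors meet. The components of the centers are then of cluster type, with $L_j$ the pull-back of $\cO_{\PP^1}(1)$.
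\end{example}

From now on the centers are admissible, and $\pi:X\to X_\Sigma$ is their iterated blowup. By (A1), it is the fiber product of the blowups along the individual $Z_j$. Let $E_j$ be the exceptional divisors, and put
\[
H_j=L_j-E_j,\qquad \tD_i=D_i-\sum_{j\in J_i}E_j .
\]
Then $c_1(X)=\sum_i\tD_i$. Blowing up $Z_j$ separates $D_{i(j)}$ from $\{f_j=0\}$, so
\begin{equation}\label{eq:disjoint}
H_j\tD_{i(j)}=0,\qquad H_jE_{j'}=0\quad(j'\in J_{i(j)},\ j'\ne j)
\end{equation}
in $H^*(X)$. The blowup formula gives $H^*(X)=\bigoplus_I H^*(Z_I)\prod_{j\in I}E_j$, summed over compatible $I$. By (A2), it follows that $H^*(X)$ is generated by $H^2(X)$. We denote its dimension by
\begin{equation}\label{eq:rank}
N=\sum_I\dim H^*(Z_I).
\end{equation}
A class $\beta\in H_2(X,\Z)$ is determined by $d=\pi_*\beta$ and $h=(H_j\cdot\beta)_j\in\Z^J$. We write its Novikov monomial as $Q^\beta=q^ds^h$.

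\subsection{The mirror family}
Let $\Delta$ be the product of the differences $s_j-s_{j'}$ over all $j\ne j'$ with $i(j)=i(j')$. Put
\[
\Bbbk=\C[s_j^{\pm1}][\Delta^{-1}],\qquad R=\Bbbk[[\NE]][[t_1,\dots,t_r]],
\]
where $r\geq0$ is arbitrary. Let $\fm\subset R$ be generated by the $t_a$ and the $q^d$ with $d\neq0$. Angle brackets denote the $\fm$-adic completion of a polynomial ring.

A lattice point $p$ can be written uniquely as $\sum_i\Psi_i(p)\nu_i$ with $\Psi(p)\in\N^m$ supported on a cone. Put $y_p=y^{\Psi(p)}$. Given $\alpha\in\N^m$ and $p=\sum\alpha_i\nu_i$, there is a unique $d$ with $\alpha_i-\Psi_i(p)=D_i\cdot d$ for all $i$. It lies in $\NE$ by \eqref{eq:toricfact}, and it vanishes exactly when $\alpha$ is supported on a cone.

\begin{definition}
The \emph{mirror algebra} $\cO$ is the quotient of $R\langle y_1,\dots,y_m\rangle$ by the relations
\begin{equation}\label{eq:relations}
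y^\alpha=q^d\,u^{L\cdot d}\,y_p\qquad(\alpha\in\N^m),
\end{equation}
with $p$ and $d$ as above.
\end{definition}

For a maximal cone $\sigma$, put $\cO_\sigma=R\langle y_i^{\pm1}:i\in\sigma\rangle$. Let $(d_i)_{i\notin\sigma}$ be the basis dual to $(D_i)_{i\notin\sigma}$. Each $d_i$ lies in $\NE\setminus\{0\}$, so the equations
\begin{equation}\label{eq:chart}
y_i=q^{d_i}u^{L\cdot d_i}\prod_{l\in\sigma}y_l^{-D_l\cdot d_i}\qquad(i\notin\sigma)
\end{equation}
have a unique solution in $\fm\cO_\sigma$, found by iteration. The ring $\cO_\sigma$ is a domain, and \eqref{eq:mirror} holds in its fraction field by multiplicativity. We obtain a homomorphism $\cO\to\cO_\sigma$. It identifies $\cO_\sigma$ with the completion of $\cO[y_\sigma^{-1}]$, since the evident map in the other direction is a section and is surjective modulo $\fm$. Put $\cO^\flat=\prod_\sigma\cO_\sigma$.

\begin{lemma}\label{lem:flat}
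The $y_p$ form a topological $R$-basis of $\cO$, so that $\cO/\fm=\Bbbk\otimes\SR$. The map $\cO\to\cO^\flat$ is injective. The elements $q^d$ and $u_j$ act injectively on $\cO^\flat$ and on $\cO^\flat/\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:relations}, the $y_p$ span $\cO$ modulo $\fm$, hence they span it topologically. Their images in $\prod_\sigma\C[y_i^{\pm1}:i\in\sigma]$ are linearly independent. Completing them to a basis and lifting, we get a topological $R$-basis of $\cO^\flat$ which contains the $y_p$. So $\cO$ embeds in $\cO^\flat$, and $\cO$, $\cO^\flat$ and $\cO^\flat/\cO$ are topologically free. In particular $q^d$ acts injectively.

Each graded piece of the $\fm$-adic filtration of these modules has the form $\Bbbk\otimes_\C V$ for a $\C[y]$-module $V$. The operator $u_j=s_j+y_{i(j)}$ is monic in $s_j$, so it is injective on $\Bbbk\otimes_\C V$.
\end{proof}

The same proof applies with $\C[s_j^{\pm1}]$ in place of $\Bbbk$. We denote that version of the mirror algebra by $\cO^\circ$.

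\subsection{Vector fields}
Write a class $\xi\in H^2(X)$ as $\xi=\xi_0+\sum_j\eta_jH_j$ with $\xi_0\in H^2(X_\Sigma)$. It defines a derivation $\delta_\xi$ of $R$, with $\delta_\xi Q^\beta=(\xi\cdot\beta)Q^\beta$ and $\delta_\xi t_a=0$. A \emph{lift} of $\delta_\xi$ is a derivation of $\cO$ extending it. The lifts of $0$ form the module $\Theta=\mathrm{Der}_R(\cO)$.

By \eqref{eq:mirror}, we may also use $(y,s,t)$ as coordinates on the total space. Let $\theta_i=y_i\partial_{y_i}$ and $\theta_j'=s_j\partial_{s_j}$ in these coordinates. They are derivations of $\cO[U^{-1}]$, and they act on $q$ by
\[
\theta_iq^d=(V_i\cdot d)\,q^d,\quad V_i=D_i-\sum_{j\in J_i}\frac{y_i}{u_j}L_j,\qquad\qquad
\theta_j'q^d=(V_j'\cdot d)\,q^d,\quad V'_j=-\frac{s_j}{u_j}L_j .
\]
Indeed, $U_i\theta_i$ and $u_j\theta_j'$ are continuous derivations of $R\langle y\rangle$ which preserve the ideal of relations.

\begin{lemma}\label{lem:log}
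The elements $U_iV_i$ generate the $\cO$-module $H^2(X_\Sigma)\otimes\cO$. Consequently:
\begin{enumerate}
\item[(a)] Every solution $g$ of $\sum_ig_iU_iV_i=0$ modulo an ideal of $\cO$ lifts to a solution in $\cO^m$. The lifted solution defines an element $\sum_ig_iU_i\theta_i$ of $\Theta$.
\item[(b)] Every $\delta_\xi$ has a lift.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal ideal of $\cO$ contains $\fm$. So it contains the $y_i$ with $i\notin\sigma$, for some maximal cone $\sigma$. For these $i$, the element $U_iV_i$ reduces to a nonzero multiple of $D_i$, and these classes form a basis. This proves the first claim. Thus $g\mapsto\sum g_iU_iV_i$ is a split surjection, which gives (a).

A derivation $\sum a_i\theta_i+\sum\eta_j\theta_j'$ with $a_i\in\cO$ is a lift of $\delta_\xi$ as soon as
\begin{equation}\label{eq:constraint}
\sum_ia_iV_i+\sum_j\eta_jV_j'=\xi_0 .
\end{equation}
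Since $\Delta$ is invertible, we can choose $a_i\in\Bbbk[y_i]$ congruent to $\eta_j$ modulo $u_j$ for all $j\in J_i$. The left side of \eqref{eq:constraint} then has no poles. Adding suitable multiples of $U_i$ to the $a_i$ makes it equal to $\xi_0$.
\end{proof}

General lifts have poles in the frame $\theta_i$, but only simple ones.

\begin{lemma}\label{lem:poles}
Let $v$ be a lift of $\delta_\xi$ and put $a_i=v(y_i)/y_i$. Then $a_i\in U_iU^{-1}\cO$, equation \eqref{eq:constraint} holds, and $v=\sum a_i\theta_i+\sum\eta_j\theta'_j$. Moreover,
\[
\dv v:=\sum_i\theta_i(a_i)
\]
belongs to $\cO$.
\end{lemma}

\begin{proof}
The derivation $v$ extends to each $\cO_\sigma$. There $a_i$ is regular for $i\in\sigma$, and the logarithmic derivative of \eqref{eq:chart} shows that $Ua_i$ is regular for $i\notin\sigma$. Thus $Ua_i\in\cO^\flat$. By \eqref{eq:relations}, $y_iy_{-\nu_i}=q^du^{L\cdot d}$ for some $d$, so $q^du^{L\cdot d}\cdot Ua_i\in\cO$. Lemma \ref{lem:flat} gives $Ua_i\in\cO$. Since $y_ia_i\in\cO$ and $y_i,U_i$ generate the unit ideal, we get $a_i\in U_iU^{-1}\cO$. The logarithmic derivative of \eqref{eq:mirror} is \eqref{eq:constraint}, and the formula for $v$ follows by evaluating on $y$, $s$ and $q$.

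We now know that $\dv v\in U^{-1}\cO$, so it suffices to show that $\dv v\in\cO_\sigma$ for each $\sigma$. It is the divergence of $v$ with respect to $d\log y\wedge d\log s$. Pass to the coordinates $(\log y_i)_{i\in\sigma}$, $\log q$, $\log s$. The Jacobian of this change is the determinant $\kappa$ of $(V_i)_{i\notin\sigma}$ in the basis $(D_i)_{i\notin\sigma}$. It lies in $1+\fm\cO_\sigma$, because $y_i\in\fm\cO_\sigma$ for $i\notin\sigma$. In the new coordinates, the components of $v$ are constants and the regular functions $a_i$, $i\in\sigma$. Hence
\[
\dv v=\sum_{i\in\sigma}y_i\frac{\partial a_i}{\partial y_i}\Big|_{q,s}-\frac{v(\kappa)}{\kappa}\in\cO_\sigma .\qedhere
\]
\end{proof}

\subsection{The Jacobian ring and the Gauss-Manin connection}
A \emph{potential} is an element $W=W_0+W_+$ of $\cO$ with $W_+\in\fm\cO$. We define
\[
\Jac(W)=\cO\big/\bigl(v(W):v\in\Theta\bigr),\qquad
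\cB(W)=\cO[[z]]\big/\bigl\{z\dv v+v(W):v\in\Theta[[z]]\bigr\}.
\]
Thus $\cB(W)/z=\Jac(W)$. Let $\Omega$ be the relative volume form $d\log y/d\log q$. Then
\[
(z\,d+dW\wedge)\,\iota_v\Omega=\bigl(z\dv v+v(W)\bigr)\,\Omega ,
\]
so $\cB(W)$ is the top twisted de Rham cohomology. The Gauss-Manin connection is given by the operators
\begin{equation}\label{eq:GM}
\begin{aligned}
z\nabla_\xi f&=z\,v(f)+zf\dv v+f\,v(W)\qquad(v\text{ a lift of }\delta_\xi),\\
z\nabla_{t_a}f&=z\,\partial_{t_a}f+f\,\partial_{t_a}W,\\
z^2\nabla_zf&=z^2\partial_zf-Wf-\tfrac n2zf .
\end{aligned}
\end{equation}
The proof of Theorem \ref{thm:main} will show, in particular, that they descend to $\cB(W)$.

\section{Critical points of the mirror potential}\label{sec:crit}

In this section we bound $\Jac(W)$ modulo $\fm$, where $W$ agrees with $W_0$. Fix a closed point $s\in\Spec\Bbbk$. The fiber of $\cO/\fm$ over $s$ is $\SR$. For a point $x\in\Spec\SR$, the indices with $y_i(x)\neq0$ form a cone, which we call the \emph{support} of $x$. For compatible $I$, let $x_I$ be the point with $y_{i(j)}=-s_j$ for $j\in I$ and all other coordinates zero.

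The vector fields of Lemma \ref{lem:log}(a) are tangent to the divisors $u_j=0$. The next lemma supplies a transverse one for every toric stratum missed by a center.

\begin{lemma}\label{lem:extra}
Let $I$ be compatible and $j\in I$. Let $\rho\supset\sigma_I$ be a cone with $V(\rho)\cap Z_j=\emptyset$. Then there are $v\in\Theta$ and $e\in\cO$ with $v(W)\equiv y_\rho\,e$ modulo $\fm$ and $e(x_I)=1$.
\end{lemma}

\begin{proof}
Put $i=i(j)$. The section $f_j$ trivializes $L_j$ on $V(\rho)$. Write $L_j=\sum_l\lambda_lD_l$ with $\lambda_l\ge0$, and with $\lambda_l=0$ on a maximal cone containing $\rho$. Let $\varphi$ be the convex piecewise linear function with $\varphi(\nu_l)=\lambda_l$. Since $L_j$ is trivial on $V(\rho)$, the function $\varphi$ vanishes near $p=\sum_{l\in\rho}\nu_l$. If $\lambda_l>0$, then for small $\epsilon>0$,
\[
\varphi(p+\nu_l)\le\varphi(p+\epsilon\nu_l)+(1-\epsilon)\lambda_l<\lambda_l .
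\]
The relation \eqref{eq:relations} for $y_\rho y_l$ therefore has $L_j\cdot d=\lambda_l-\varphi(p+\nu_l)>0$. So
\begin{equation}\label{eq:divisible}
y_\rho\,y_l\in u_j\,\fm\cO\qquad\text{whenever }\lambda_l>0 .
\end{equation}

Let $\fk\subset\cO$ be the ideal generated by $u_j$ and the $y_l$ with $\lambda_l>0$. It vanishes at $x_I$. Modulo $\fk$, the element $y_iU_i/u_j$ is a unit, and so is $U_l$ when $\lambda_l>0$. Modulo $\fk$, set
\[
g_i=(y_iU_i/u_j)^{-1},\qquad g_l=\lambda_l/U_l\quad(\lambda_l>0),\qquad g_l=0\quad\text{otherwise}.
\]
Then $\sum_lg_lU_lV_l\equiv-L_j+\sum_l\lambda_lD_l=0$. Lift $g$ to an exact solution by Lemma \ref{lem:log}(a), and put
\[
v=\frac{y_\rho}{u_j}\sum_lg_lU_l\theta_l .
\]
We examine $v(y_l)=y_\rho g_lU_ly_l/u_j$ in three cases.
\begin{itemize}
\item If $l=i$, it equals $y_\rho$ times the regular function $g_iy_iU_i/u_j$, whose value at $x_I$ is $1$.
\item If $\lambda_l>0$, it lies in $\fm\cO$ by \eqref{eq:divisible}.
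\item Otherwise $g_l\in\fk$. By \eqref{eq:divisible}, $v(y_l)$ is regular, and congruent modulo $\fm$ to a multiple of $y_\rho U_ly_l$. Note that $U_ly_l$ vanishes at $x_I$.
\end{itemize}
Hence $v$ preserves $\cO$, and $v(W)\equiv\sum_lv(y_l)$ has the required form.
\end{proof}

\begin{prop}\label{prop:bound}
The fiber of $\Jac(W)/\fm$ over $s$ is supported at the points $x_I$. Its length at $x_I$ is at most $\dim H^*(Z_I)$. In particular its dimension is at most $N$.
\end{prop}

\begin{proof}
Put $w_i=U_iy_i$. Let $x$ be a point with support $\sigma$. By Lemma \ref{lem:log}(a), the Jacobian ideal contains functions $\sum_ig_iw_i$ in which $g(x)$ is any prescribed solution of
\begin{equation}\label{eq:atx}
\sum_ig_i(x)\,(U_iV_i)(x)=0 .
\end{equation}
For $i\notin\sigma$, the vector $(U_iV_i)(x)$ equals $U_i(x)D_i$ with $U_i(x)\ne0$. These vectors span $H^2(X_\Sigma)$. So the values $g_i(x)$ with $i\in\sigma$ may be chosen freely. If $x$ lies in the support of the Jacobian ring, it follows that $w_i(x)=0$ for all $i\in\sigma$. Each such $y_i(x)$ then equals $-s_j$ for exactly one $j\in J_i$, so $x=x_I$ for a compatible $I$.

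Now let $x=x_I$. The $w_i$ with $i\in\sigma$ are local coordinates along the stratum of $x$, because $y_iU_i$ has simple roots. The associated graded ring of the local ring at $x$ is $\C[w_i:i\in\sigma]\otimes\SR_\sigma$, where $\SR_\sigma$ is the Stanley-Reisner ring of the fan of $V(\sigma)$. The following forms vanish in the associated graded ring of the local Jacobian ring.
\begin{enumerate}
\item For each $i\in\sigma$, a form $w_i+(\text{linear form in the }y_l,\ l\notin\sigma)$. This is the free choice made above.
\item For each character $\chi\in\sigma^\perp$, the form $\sum_{l\notin\sigma}\langle\chi,\nu_l\rangle y_l$. It comes from the solution $g_l(x)=\langle\chi,\nu_l\rangle/U_l(x)$ for $l\notin\sigma$, and $g_i(x)=0$ for $i\in\sigma$, of \eqref{eq:atx}.
\item The monomial $\prod_{l\in\rho\setminus\sigma}y_l$, for each $V(\rho)\subset V(\sigma)$ which misses some $Z_j$ with $j\in I$. This is Lemma \ref{lem:extra}.
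\end{enumerate}
The quotient by (1) and (2) is $H^*(V(\sigma))$, and the monomial in (3) is the class of $V(\rho)$. By (A2), the quotient by all three is $H^*(Z_I)$. The last assertion follows from \eqref{eq:rank}.
\end{proof}

\section{Closed-string mirror symmetry}\label{sec:main}

We now construct a map from $\cB(W)$ to the quantum $D$-module of $X$ by means of formal periods. Proposition \ref{prop:bound} will force it to be an isomorphism. We begin with conventions.

\subsection{The quantum connection}
We follow \cite[Section 2]{Iri23}. Let $\deg$ act on $H^{2k}(X)$ by $k$. Let $\star_\tau$ be the big quantum product, and $\mathcal E_\tau=c_1(X)+(1-\deg)\tau$ the Euler vector field. The quantum connection has a fundamental solution $M(\tau)=1+O(z^{-1})$, built from two-point descendants, with $M(\tau)1=1+\tau/z+O(z^{-2})$. If $\tau$ depends on the Novikov variables and on parameters $t$, it satisfies
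\begin{equation}\label{eq:M}
\begin{aligned}
M\circ\bigl(z\delta_\xi+(\xi+\delta_\xi\tau)\star_\tau\bigr)&=(z\delta_\xi+\xi)\circ M,\\
M\circ\bigl(z\partial_{t_a}+(\partial_{t_a}\tau)\star_\tau\bigr)&=z\partial_{t_a}\circ M,\\
M\circ\bigl(z^2\partial_z-\mathcal E_\tau\star_\tau+z(\deg-\tfrac n2)\bigr)&=\bigl(z^2\partial_z-c_1(X)+z(\deg-\tfrac n2)\bigr)\circ M .
\end{aligned}
\end{equation}
The three operators composed with $M$ on the left sides form the \emph{quantum connection at $\tau$}.

Choose an ample class $A$ on $X_\Sigma$ such that all $A-D_i$ and all $A-E_j$ are nef. Effective curve classes of $X$ lie in the monoid
\[
\Gamma=\{(d,h): d\in\NE,\ h_j\ge-A\cdot d\text{ for all }j\}.
\]
Each $s_j$ has degree $1$. So the dimension axiom shows that, for fixed $d$, a Gromov-Witten invariant with given insertions is nonzero for only finitely many $h$. Hence for $\tau\in H^*(X)\otimes\fm$, the product $\star_\tau$ is defined on $H^*(X)\otimes R$. We call this ring $QH^*_\tau(X)$. Likewise, $M(\tau)$ acts invertibly on
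\[
\cH=H^*(X)\otimes\Bbbk((z^{-1}))[[\NE]][[t]] .
\]

\subsection{A toric ambient space}
Compactify the total space of each $L_j$ to a $\PP^1$-bundle, and take the fiber product of these bundles over $X_\Sigma$. Let $S_j$ and $K_j$ be the divisors where the $j$-th fiber coordinate is $0$ and $\infty$. The class $S_j=K_j+L_j$ is base point free. The graph of $(f_j)_j$ is a complete intersection of the classes $S_j$.

For one $j$ after another, blow up the intersection of $S_j$ with the proper transform of $D_{i(j)}$. The result is a smooth projective toric variety $\bP$. By (A1), the graph meets every center transversally. Its preimage is therefore $X$, and $\iota:X\hookrightarrow\bP$ is a complete intersection of the nef classes $S_j$.

The toric divisors of $\bP$ are $\tD_i$, $E_j$, $H_j$ and $K_j$. The first three restrict to the classes of the same name on $X$, and $K_j$ restricts to zero. In $H^*(\bP)$ we have
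\begin{equation}\label{eq:Prel}
S_j=E_j+H_j=K_j+L_j,\qquad D_i=\tD_i+\sum_{j\in J_i}E_j,\qquad K_jE_j=K_jH_j=0 .
\end{equation}
Since $\iota^*$ is surjective, $\iota_*$ is injective by Poincar\'e duality. Also $\iota_*\iota^*$ is multiplication by $\prod_jS_j$.

\subsection{Formal periods}
For a class $\xi$ of degree two and $k\in\Z$, put
\[
\gamma(\xi,k)=\frac{\prod_{c\le0}(\xi+cz)}{\prod_{c\le k}(\xi+cz)} .
\]
Then $\gamma(\xi,k-1)=(\xi+kz)\gamma(\xi,k)$, and $\gamma(\xi,k)$ is divisible by $\xi$ when $k<0$. For integers $l,h$ with $l+h\ge-1$, put
\[
B_j(l,h)=\gamma(E_j,l)\,\gamma(H_j,h)\prod_{c=0}^{l+h}(S_j+cz)\ \in H^*(\bP)[z^{\pm1}] .
\]
This element lies in the ideal $(E_j,H_j)$, on which $S_j$ acts as $L_j$ by \eqref{eq:Prel}. For $l+h\ge0$, the recursion for $\gamma$ gives
\begin{equation}\label{eq:pascal}
\begin{gathered}
B_j(l,h)=B_j(l-1,h)+B_j(l,h-1),\\
(E_j+lz)B_j(l,h)=(L_j+(l+h)z)\,B_j(l-1,h),\\
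(H_j+hz)B_j(l,h)=(L_j+(l+h)z)\,B_j(l,h-1).
\end{gathered}
\end{equation}
For $a\in\Z^m$ and $b\in\Z^J$ with all $b_j\geq-1$, define
\begin{equation}\label{eq:L}
\cL(y^{-a}u^b)=\sum_{l\in\Z^J}s^{b-l}\prod_i\gamma(\tD_i,a_i-l_{(i)})\prod_jB_j(l_j,b_j-l_j),\qquad l_{(i)}=\sum_{j\in J_i}l_j .
\end{equation}
The right side is an unrestricted formal series in $s^{\pm1},z^{\pm1}$, so no convergence is involved. By the first identity in \eqref{eq:pascal}, formula \eqref{eq:L} respects the relations $u_j=y_{i(j)}+s_j$. It therefore defines a $\C[s^{\pm1}]$-linear map on $U^{-1}\C[s^{\pm1},y^{\pm1}]$, which we extend linearly in $z$.

\begin{lemma}\label{lem:L}
The map $\cL$ has the following properties.
\begin{enumerate}
\item[(a)] $\cL(y^{-a}u^b)=0$ unless $\{i:a_i<0\}$ is a cone.
\item[(b)] If $G$ has no pole along $u_j=0$ for any $j\in J_i$, then
\[
\cL(z\theta_iG+y_iG)=D_i\cL(G)-\sum_{j\in J_i}L_j\,\cL(y_iG/u_j).
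\]
\item[(c)] If $G$ has no pole along $u_j=0$, then
\[
\cL(z\theta'_jG)=(zs_j\partial_{s_j}+H_j)\cL(G)-L_j\,\cL(s_jG/u_j).
\]
\item[(d)] If all $b_j\ge0$, then $\cL(y^{-a}u^b)=\iota_*\cL_X(y^{-a}u^b)$. Here $\cL_X$ is given by \eqref{eq:L} restricted to $X$, with the factors $c=0$ omitted from the $B_j$. A monomial $s^h$ occurs in $\cL_X(y^{-a}u^b)$ only if $h_j\ge-\max(a_{i(j)},0)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $a_i<0$. In each term, either $l_j<0$ for some $j\in J_i$, or $a_i-l_{(i)}<0$. So the term is divisible by one of $E_j$ and $\tD_i$, and these divisors lie over $D_i$. The product of such factors vanishes if the corresponding $D_i$ have empty intersection.

(b) We may take $G=y^{-a}u^b$. Then $\theta_iG=-a_iG+\sum_{j\in J_i}b_jy_iG/u_j$. The series $\cL(y_iG)$ is obtained from $\cL(G)$ by multiplying the $l$-th term by $\tD_i+(a_i-l_{(i)})z$. By the second identity in \eqref{eq:pascal} and a shift of $l_j$, the series $(L_j+b_jz)\cL(y_iG/u_j)$ is obtained by multiplying the $l$-th term by $E_j+l_jz$. These multipliers and $-a_iz$ add up to $D_i$.

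(c) By the Leibniz rule we may again take $G=y^{-a}u^b$. The third identity in \eqref{eq:pascal} reads $(L_j+b_jz)\cL(s_jG/u_j)=(zs_j\partial_{s_j}+H_j)\cL(G)$.

(d) The omitted factors multiply to $\prod_jS_j$, which gives the first claim. Consider a nonzero term with $h_j=b_j-l_j<0$, and put $i=i(j)$. The term is divisible by $H_j$. By \eqref{eq:disjoint}, we must have $l_{j'}\ge0$ for the other $j'\in J_i$, and $a_i-l_{(i)}\ge0$. So $l_j\le a_i$ and $h_j\geq-a_i$.
\end{proof}

By (d) and homogeneity, $\cL_X$ takes values in $H^*(X)\otimes\C[s^{\pm1}]((z^{-1}))$. For a polynomial $f$ in $y$, we define its \emph{period} by
\begin{equation}\label{eq:per}
\Per(f)=\sum_{d\in\NE}q^d\,\cL_X\bigl(f\,y^{-D\cdot d}u^{L\cdot d}\bigr)\in\cH .
\end{equation}
We extend $\Per$ linearly over $R[z^{\pm1}]$ and by $\fm$-adic continuity.

\begin{prop}\label{prop:per}
The map $\Per$ descends to $\cO$. For $f\in\cO$ and any lift $v$ of $\delta_\xi$,
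\begin{align}
\Per\bigl(z\,v(f)+zf\dv v+f\,v(W_0)\bigr)&=(z\delta_\xi+\xi)\Per(f),\label{eq:ibp}\\
-\Per(W_0f)&=\bigl(z^2\partial_z+z\deg-c_1(X)\bigr)\Per(f).\label{eq:euler}
\end{align}
\end{prop}

\begin{proof}
Define $\hPer$ by \eqref{eq:per} with $\cL$ in place of $\cL_X$. It accepts functions with a simple pole along $U$, as long as their coefficients do not involve $\Delta^{-1}$. On regular functions, $\hPer=\iota_*\Per$.

\emph{(i) The relations.} Let $\alpha,\alpha'\in\N^m$ satisfy $\alpha_i-\alpha'_i=D_i\cdot d$ with $d\in\NE$. We claim that
\[
\hPer(y^\alpha/U)=q^d\,\hPer(y^{\alpha'}u^{L\cdot d}/U).
\]
The coefficient of $q^e$ on the left is $\cL(y^{\alpha'-D\cdot(e-d)}u^{L\cdot e}/U)$. If $e-d\in\NE$, this is also the coefficient on the right. Otherwise it vanishes, by \eqref{eq:toricfact} and Lemma \ref{lem:L}(a). So $\hPer$ descends to $U^{-1}\cO^\circ$. As $\iota_*$ is injective, $\Per$ descends to $\cO$.

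\emph{(ii) Integration by parts.} For $\xi_0\in H^2(X_\Sigma)$ and $g\in U^{-1}\cO^\circ$, put $\partial(\xi_0\otimes g)=(z\delta_{\xi_0}+\xi_0)\hPer(g)$, and extend linearly. We claim that
\begin{align}
\hPer(z\theta_ig+y_ig)&=\partial(gV_i)&&(g\in U_iU^{-1}\cO^\circ),\label{eq:I}\\
\hPer(z\theta_j'f)&=\partial(fV_j')+(z\delta_{H_j}+H_j)\hPer(f)&&(f\in\cO^\circ).\label{eq:II}
\end{align}
Suppose first that $g$ and $f$ do not involve $q$. We compare coefficients of $q^d$. Since $\theta_i(y^{-D\cdot d}u^{L\cdot d})=-(V_i\cdot d)\,y^{-D\cdot d}u^{L\cdot d}$, equation \eqref{eq:I} is Lemma \ref{lem:L}(b) for $G=g\,y^{-D\cdot d}u^{L\cdot d}$. In the same way, \eqref{eq:II} is Lemma \ref{lem:L}(c). If $g$ is multiplied by $q^e$, both sides of \eqref{eq:I} are multiplied by $q^e$ and acquire the extra term $zq^e\hPer(g\,V_i\cdot e)$. The same holds for \eqref{eq:II}. This proves the claim.

Write $v=\sum a_i\theta_i+\sum\eta_j\theta'_j$ as in Lemma \ref{lem:poles}. It suffices to prove \eqref{eq:ibp} modulo a fixed power of $\fm$. Both sides obey the same Leibniz rule when $f$ is multiplied by $\Delta$, and $\Delta$ is invertible on $\cH$. So we may multiply $f$ by a large power of $\Delta$, and assume that none of the functions involved has $\Delta$ in its denominator. Add \eqref{eq:I} for $g=fa_i$ over all $i$, together with $\eta_j$ times \eqref{eq:II} over all $j$. By \eqref{eq:constraint}, the sum is
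\[
\hPer\bigl(z\,v(f)+zf\dv v+f\,v(W_0)\bigr)=(z\delta_\xi+\xi)\hPer(f).
\]
The arguments on both sides are now regular. Cancelling $\iota_*$ gives \eqref{eq:ibp}.

\emph{(iii) Homogeneity.} The $l$-th term of $\cL_X(y^{-a}u^b)$ has eigenvalue $-\sum_i(a_i-l_{(i)})$ under $z\partial_z+\deg$. Multiplying the argument by $W_0$ multiplies this term by $c_1(X)+z\sum_i(a_i-l_{(i)})$. This is \eqref{eq:euler}.
\end{proof}

\subsection{The mirror theorem}
For a potential $W=W_0+W_+$, put
\[
\Per_W(f)=\Per\bigl(f\,e^{W_+/z}\bigr).
\]
The next statement is where Gromov-Witten theory enters. We deduce it in Appendix \ref{app} from the mirror theorem for toric complete intersections.

\begin{prop}\label{prop:cone}
There are $\tau\in H^*(X)\otimes\fm$ and a continuous $R$-linear map $\Phi:\cO\to H^*(X)\otimes R\langle z\rangle$ such that
\[
\Per_W(f)=M(\tau)\,\Phi(f),\qquad\Phi(1)\equiv1\ \text{ modulo }\fm .
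\]
Moreover, there is an $R$-algebra homomorphism $\ks:\cO\to QH_\tau^*(X)$ with $\Phi(f)\equiv\ks(f)\star_\tau\Phi(1)$ modulo $z$.
\end{prop}

We extend $\Phi$ to $\cO[[z]]$ by linearity and continuity.

\begin{thm}[\emph{Theorem I}]\label{thm:main}
For every potential $W$, the map $\Phi$ induces an isomorphism $\cB(W)\cong H^*(X)\otimes R[[z]]$ which carries \eqref{eq:GM} to the quantum connection at $\tau$. The map $\ks$ induces an isomorphism $\Jac(W)\cong QH^*_\tau(X)$, and $\ks(W)=\mathcal E_\tau$.

If $f_1,\dots,f_N\in\cO$ reduce to a $\Bbbk$-basis of $\Jac(W_0)/\fm$, then for the versal potential $W=W_0+\sum_{a=1}^Nt_af_a$ the map $t\mapsto\tau$ is a formal isomorphism. In particular, every $\tau\in H^*(X)\otimes\fm$ arises from some potential.
\end{thm}

\begin{proof}
\emph{(i) The connection.} Apply Proposition \ref{prop:per} to $fe^{W_+/z}$. We find that $\Per_W$ carries the three operators \eqref{eq:GM} to
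\[
z\delta_\xi+\xi,\qquad z\partial_{t_a},\qquad z^2\partial_z-c_1(X)+z(\deg-\tfrac n2).
\]
By \eqref{eq:M}, the map $\Phi$ carries them to the quantum connection at $\tau$. The case $\xi=0$, $f=1$ shows that $\Phi$ kills $z\dv v+v(W)$ for all $v\in\Theta$. So $\Phi$ descends to $\cB(W)$.

Now take $f=1$ and set $z=0$. Since $\Phi(1)|_{z=0}$ is invertible, we obtain
\begin{equation}\label{eq:ks}
\ks(v(W))=\xi+\delta_\xi\tau,\qquad\ks(\partial_{t_a}W)=\partial_{t_a}\tau,\qquad\ks(W)=\mathcal E_\tau ,
\end{equation}
for any lift $v$ of $\delta_\xi$. In particular $\ks$ descends to $\Jac(W)$.

\emph{(ii) Surjectivity modulo $\fm$.} The product on $QH^*_\tau(X)/\fm$ counts curves contracted by $\pi$. Their classes have $d=0$ and $h\ge0$, so this product differs from the cup product by terms of lower cohomological degree. Since $H^2(X)$ generates $H^*(X)$, induction on degree shows that it generates $QH_\tau^*(X)/\fm$ over $\Bbbk$. By Lemma \ref{lem:log}(b) and \eqref{eq:ks}, the image of $\ks$ modulo $\fm$ contains $H^2(X)$. Hence
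\[
\ks:\Jac(W)/\fm\longrightarrow H^*(X)\otimes\Bbbk
\]
is surjective.

\emph{(iii) Injectivity modulo $\fm$.} Let $\mathfrak n$ be the kernel of this map. The target is free of rank $N$, so the surjection splits over $\Bbbk$. By Proposition \ref{prop:bound}, the fiber of $\mathfrak n$ over every closed point of $\Spec\Bbbk$ is zero. The ring $\Jac(W)/\fm$ is of finite type over $\C$, so each of its maximal ideals lies over such a point. Nakayama's lemma gives $\mathfrak n=0$.

\emph{(iv) Lifting.} Choose $f_1,\dots,f_N\in\cO$ which reduce to a $\Bbbk$-basis of $\Jac(W)/\fm=\Jac(W_0)/\fm$. Choose $v_1,\dots,v_k\in\Theta$ such that the $v_b(W)$ generate the Jacobian ideal modulo $\fm$. By successive approximation in powers of $(\fm,z)$, every element of $\cO[[z]]$ can be written as
\[
\sum_ar_af_a+z\dv v+v(W),\qquad r_a\in R[[z]],\quad v=\sum_bg_bv_b,\quad g_b\in\cO[[z]] .
\]
So the $f_a$ generate $\cB(W)$. By (ii) and (iii), the $\Phi(f_a)$ form a basis of $H^*(X)\otimes R[[z]]$. Hence $\Phi$ is an isomorphism on $\cB(W)$, and setting $z=0$ shows that $\ks$ is an isomorphism on $\Jac(W)$.

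Finally, for the versal potential, \eqref{eq:ks} shows that the $\partial_{t_a}\tau=\ks(f_a)$ form a basis. So $t\mapsto\tau$ is a formal isomorphism, and a prescribed $\tau$ is obtained by substituting suitable elements of $\fm$ for the $t_a$.
\end{proof}

\subsection{Critical points contributed by the centers}

\begin{thm}[\emph{Theorem II}]\label{thm:location}
There is a decomposition $\Jac(W)=\prod_I\Jac_I$ over the compatible subsets $I$, where $\Jac_I$ is a projective $R$-module of rank $\dim H^*(Z_I)$. Modulo $\fm$, the factor $\Jac_I$ is supported at $x_I$, and $W+\sum_{j\in I}s_j$ is nilpotent in it.
\end{thm}

\begin{proof}
As $s$ varies, the points $x_I$ define disjoint sections of $\Spec(\cO/\fm)\to\Spec\Bbbk$. By Proposition \ref{prop:bound}, their union contains the support of $\Jac(W)/\fm$. The corresponding idempotents lift to $\Jac(W)$, which is free of rank $N$ by Theorem \ref{thm:main}. By \eqref{eq:rank}, all the bounds in Proposition \ref{prop:bound} must then be equalities. Finally $W_0(x_I)=-\sum_{j\in I}s_j$.
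\end{proof}

\begin{thm}[\emph{Theorem III}]\label{thm:morse}
Suppose that the centers are of cluster type and that $W$ is versal. Then $\Jac(W)$ is semi-simple over the fraction field of $R$.
\end{thm}

\begin{proof}
The varieties $X_\Sigma$ and $Z_j$ are toric, so their big quantum cohomology is generically semi-simple \cite{Iri07}. By \cite[Corollary 1.2]{Iri23}, the big quantum cohomology of a blowup in codimension two is the product of those of the base and the center, after an extension of scalars and an invertible change of parameters. The $Z_j$ are disjoint, so applying this to one center at a time shows that the discriminant of the big quantum product of $X$ is nonzero. It remains nonzero after the formal isomorphism $t\mapsto\tau$ of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

We conclude by relating \eqref{eq:mirror} to the wall-crossing description of the mirror, and by spelling out the case of the plane.

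\subsection{Wall-crossing}\label{subsec:wall}
Write $L_j=\sum_i\lambda_{ij}D_i$, and choose constants $c_i$ with $c^{D\cdot d}=q^ds^{L\cdot d}$ for all $d$. Away from the divisors $u_j=0$, the equations \eqref{eq:mirror} say that there is a point $x$ of the torus with
\[
y_i=c_i\,x^{\nu_i}\prod_j\bigl(1+y_{i(j)}/s_j\bigr)^{\lambda_{ij}} .
\]
Changing the representative of $L_j$ by a character $\chi$ changes the coordinates by
\[
x^p\longmapsto x^p\bigl(1+y_{i(j)}/s_j\bigr)^{\pm\langle\chi,p\rangle}.
\]
This has the form of the wall-crossing transformation in \cite{AAK16}, with $y_{i(j)}$ in place of a monomial.

For instance, let $n=2$, $\nu_1=(1,0)$ and $\nu_2=(0,1)$, and suppose that all centers lie on $D_2$. We can take $\lambda_{1j}=1$, $\lambda_{2j}=0$ and $c_1=c_2=1$. Then
\[
y_1+y_2=x_2+x_1\prod_j(1+x_2/s_j).
\]
With $s_j=T^{\epsilon_j}$, this is the local disk potential of \cite{HK23} near the corner $D_1\cap D_2$. Its critical points have $x_2=-s_j$, in agreement with Theorem \ref{thm:location}.

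\subsection{Blowups of the plane}

\begin{cor}\label{cor:plane}
Let $X$ be the blowup of $\PP^2$ at any $r$ distinct points, and let $H$ be the class of a line. Put $s_j=Q^{E_j}$ and $q=Q^{H-E_1-\cdots-E_r}$. The big quantum $D$-module of $X$ is the twisted de Rham module of a versal deformation of $y_1+y_2+y_3$ on the $q$-adic completion of
\[
y_1y_2y_3=q\,(y_1+s_1)\cdots(y_1+s_r).
\]
\end{cor}

\begin{proof}
By deformation invariance, we may place the points on the line $D_1$, away from its two fixed points. They are then of cluster type with $L_j=\cO_{\PP^2}(1)$, and Theorem \ref{thm:main} applies.
\end{proof}

Modulo $\fm$, the Jacobian ring has length three at the origin and length one at each point $(-s_j,0,0)$. For $r=1$, the critical points of $W_0$ satisfy $y_2=y_3=y$ and
\[
(y^2-q)^2=qs_1y .
\]
This is the relation satisfied by $H$ in the small quantum cohomology of the first Hirzebruch surface.

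\appendix

\section{Deformations of the $I$-function}\label{app}

We prove Proposition \ref{prop:cone}. Consider a series $F$ in the Novikov variables and further formal parameters, with coefficients in $H^*(X)[z^{\pm1}]$. We say that $F$ is \emph{on the cone} if
\[
F=M(\tau)\Upsilon ,
\]
where the coefficients of $\tau$ lie in $H^*(X)$, those of $\Upsilon$ lie in $H^*(X)[z]$, and $(\tau,\Upsilon)$ has constant term $(0,1)$. Equivalently, $zF$ lies on Givental's Lagrangian cone \cite{CG07}.

The coefficient of a monomial in $M(\tau)\Upsilon$ is the corresponding coefficient of $\Upsilon+\tau/z$, plus terms determined by lower monomials. So $F$ determines $(\tau,\Upsilon)$ recursively. In particular, $\tau$ and $\Upsilon$ are homogeneous if $F$ is. They are supported in any monoid which contains the support of $F$ and the effective classes of $X$. Their formation also commutes with restriction to a face of that monoid containing the effective classes.

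We use the following combination of Givental's toric mirror theorem, valid without positivity by \cite{Iri08,Bro14}, and the quantum Lefschetz theorem \cite{CG07,Coa14}. See also \cite{CCIT19}.

\begin{thm}\label{thm:givental}
Let $\bP$ be a smooth projective toric variety with toric divisors $T_a$, and let $X\subset\bP$ be a smooth complete intersection of nef classes $S_j$. Push the Novikov variables of $X$ forward to $\bP$. Then the restriction to $X$ of
\[
\sum_\beta Q^\beta\prod_a\gamma(T_a,T_a\cdot\beta)\prod_j\prod_{c=1}^{S_j\cdot\beta}(S_j+cz),
\]
summed over the lattice points of the Mori cone of $\bP$, is on the cone of $X$.
\end{thm}

The next lemma is also standard \cite{CG07,Giv16}. We recall its proof.

\begin{lemma}\label{lem:flow}
Let $F$ be on the cone. Let $P$ be a polynomial in the operators $z\delta_\xi+\xi$ and $z\partial_{c'}$, where $c'$ runs over the parameters of $F$. If $c$ is a new parameter, then $\exp(cP/z)F$ is on the cone.
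\end{lemma}

\begin{proof}
By \eqref{eq:M}, we have $P\circ M(\tau)=M(\tau)\circ P_\tau$ for an operator $P_\tau$ which is polynomial in $z$. The equation $z\partial_c(M(\tau)\Upsilon)=P\,M(\tau)\Upsilon$ is equivalent to
\[
(\partial_c\tau)\star_\tau\Upsilon|_{z=0}=(P_\tau\Upsilon)|_{z=0},\qquad
\partial_c\Upsilon=z^{-1}\bigl(P_\tau\Upsilon-(\partial_c\tau)\star_\tau\Upsilon\bigr).
\]
Since $\Upsilon|_{z=0}$ is invertible, this system can be solved order by order in $c$, with the initial value given by $F$. The resulting series $M(\tau)\Upsilon$ solves the same initial value problem as $\exp(cP/z)F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Apply Theorem \ref{thm:givental} to $\iota:X\hookrightarrow\bP$. Since $\iota^*K_j=0$, the terms with $K_j\cdot\beta<0$ vanish. So we may restrict to the face where $K_j\cdot\beta=0$ for all $j$, which consists of classes in $H_2(X)$. For $\beta=(d,h)$ in this face, put $l_j=E_j\cdot\beta$. Then
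\[
S_j\cdot\beta=L_j\cdot d,\qquad h_j=L_j\cdot d-l_j,\qquad\tD_i\cdot\beta=D_i\cdot d-l_{(i)} .
\]
Hence the restricted series is $\Per(1)$. The additional terms of $\Per(1)$, with $\beta$ outside the Mori cone of $\bP$, vanish by \eqref{eq:toricfact} applied to $\bP$. By Lemma \ref{lem:L}(d), the series $\Per(1)$ is supported in $\Gamma$. Thus it is on the cone over $\C[[\Gamma]]$.

Introduce parameters $c_\alpha$, for $\alpha$ in a finite subset of $\N^m$ containing the unit vectors. We write $c_i$ for the parameter of the $i$-th unit vector. Put
\[
F=\Per\Bigl(\exp\Bigl(\sum_\alpha c_\alpha y^\alpha/z\Bigr)\Bigr).
\]
Suppose first that only the $c_i$ are present. By the recursion for $\gamma$ and the binomial theorem, $F$ is obtained from $\Per(1)$ by multiplying its $\beta$-th term by $\prod_i(1+c_i)^{\tD_i\cdot\beta+\tD_i/z}$. So $F$ is on the cone, by Lemma \ref{lem:flow} with $P=z\delta_{\tD_i}+\tD_i$ and $c=\log(1+c_i)$. The remaining $c_\alpha$ are then switched on by Lemma \ref{lem:flow} with $P=\prod_i(z\partial_{c_i})^{\alpha_i}$.

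Write $F=M(\tau)\Upsilon$. The series $F$ is homogeneous of degree zero if $Q^\beta$ has degree $c_1(X)\cdot\beta$, $z$ has degree $1$, and $c_\alpha$ has degree $1-|\alpha|$. Consider the coefficient of a monomial in $q$ and $c$ in $\tau$ or $\Upsilon$. Homogeneity bounds $\sum_jh_j$ from above, and the support condition bounds each $h_j$ from below. So this coefficient is a Laurent polynomial in $s$, and polynomial in $z$.

At $q=c=0$, Lemma \ref{lem:L}(d) shows that only $h\ge0$ contributes to $F$. A term with $h\neq0$ has total degree $-\sum h_j$ in $z$ and the cohomology classes, and it is divisible by some $E_j$. Hence $F=1+O(z^{-2})$ there. It follows that $(\tau,\Upsilon)\equiv(0,1)$ modulo $(q,c)$.

For any $\alpha\in\N^m$, equation \eqref{eq:M} gives
\[
\Per\Bigl(y^\alpha e^{\sum c_{\alpha'}y^{\alpha'}/z}\Bigr)=\prod_i(z\partial_{c_i})^{\alpha_i}F
=M(\tau)\prod_i\bigl(z\partial_{c_i}+(\partial_{c_i}\tau)\star_\tau\bigr)^{\alpha_i}\Upsilon .
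\]
Define $\Phi(y^\alpha)$ to be the vector to which $M(\tau)$ is applied on the right, and put $\ks(y_i)=\partial_{c_i}\tau$. Then $\Phi(y^\alpha)\equiv\ks(y^\alpha)\star_\tau\Upsilon$ modulo $z$.

Finally, write $W_+=\sum_\alpha c_\alpha y^\alpha$ with $c_\alpha\in\fm$ tending to zero, and substitute these values. This is legitimate: modulo any power of $\fm$ only finitely many $c_\alpha$ survive, and by uniqueness $(\tau,\Upsilon)$ is compatible with setting parameters equal to zero. The map $\Phi=M(\tau)^{-1}\Per_W$ descends to $\cO$ by Proposition \ref{prop:per}. So does $\ks$, because $\Upsilon|_{z=0}$ is invertible.
\end{proof}

\end{document}
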